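\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks, citecolor=blue, linkcolor=red]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathfrak S}
\newcommand{\eps}{\varepsilon}

\title[Complete critical metrics: a short proof of rigidity]
{Complete critical metrics for the quadratic scalar curvature functional: a short proof of rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Catino, Mastrolia and Monticelli recently proved that a complete critical
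metric of $g\mapsto\int_M S_g^2\,dV_g$ is scalar-flat in dimension three.
In dimension $n\geq5$ they proved that it is either scalar-flat or has
negative scalar curvature, and that the second case is excluded if
$S_g\in L^p$ for some $0<p\leq P_n$, with $P_n>2$ explicit. We give a short,
self-contained proof of both theorems, endpoint included. It rests on a
single maximum principle, obtained by minimizing the energy of a curve with
one free end. We also give a brief common verification of their three
nontrivial examples.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to simplify the rigidity theory of complete
critical metrics of the functional
\[
 \cS^2(g)=\int_M S_g^2\,dV_g .
\]
Here $M$ is a smooth connected manifold without boundary, of dimension
$n\geq3$, and $S=S_g$ is the scalar curvature. A metric is \emph{critical} if
the first variation vanishes for all compactly supported variations. This
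amounts to the system (see \cite[Proposition~4.66]{Besse} or \cite{Catino})
\begin{equation}\label{eq:EL}
 S\Ric-\Hess(S)=bS^2g,\qquad \Delta S=aS^2,
\end{equation}
where, throughout the paper,
\[
 a=\frac{n-4}{4(n-1)},\qquad b=\frac{3}{4(n-1)},\qquad\text{so that}\quad
 a+b=\frac14,\quad a+nb=1.
\]

The earlier results on complete solutions of \eqref{eq:EL} assume either a
sign or some integrability:
\begin{itemize}
\item if $S>0$, then $S$ is constant, by Catino \cite{Catino};
\item if $n=3$ and $S\in L^q$ for some $1<q<\infty$, or if $n\geq5$ and
$S\in L^2$ is bounded below, then $S\equiv0$, by Catino, Mastrolia and
Monticelli \cite{CMM23};
\item the lower bound was removed for $n\geq10$ in \cite{CMM26a}, and for
$5\leq n\leq9$ by Zhang \cite{Zhang}, in both cases through a conformal
change of the metric.
\end{itemize}
The strongest statements now available are the following two, which are
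Theorems~1.1 and~1.3 of Catino, Mastrolia and Monticelli \cite{CMM26b}.

\begin{theorem}\label{thm:three}
Every complete critical metric of $\cS^2$ on a three-manifold is
scalar-flat. In particular it minimizes $\cS^2$.
\end{theorem}

\begin{theorem}\label{thm:high}
Let $g$ be a complete critical metric of $\cS^2$ on $M^n$, $n\geq5$, and put
\[
 P_n=\frac n2\quad\text{if }5\leq n\leq9,\qquad
 P_n=\frac{7n-10}{2(n-4)}\quad\text{if }n\geq10.
\]
Then $S$ vanishes identically or is negative at every point. If
$S\in L^p(M,g)$ for some $0<p\leq P_n$, and in particular if
$\cS^2(g)<\infty$, then $S\equiv0$.
\end{theorem}

The difficulty is that \eqref{eq:EL} degenerates where $S=0$, and that no
bound on $S$ or on $\Ric$ is given. In \cite{CMM26b} this is overcome by
completing a nodal domain of $S$ in its intrinsic distance, doubling it across
its boundary, and extending the weighted Laplacian comparison and Calabi's
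trick to the incomplete domain. A cutoff argument, preceded for $n=3$ by a
point selection, then determines the sign of $S$. Theorem~\ref{thm:three}
further needs \cite{Catino}. Theorem~\ref{thm:high} further needs a gradient
bound, which is reached by two successive integral estimates.

We replace all of these steps by one lemma and two applications of it. Let
$u=\pm S$, and let $Y$ be a function that we wish to maximize. Among curves
in the closed set $\{u\geq0\}$ with one fixed end, we minimize the value of
$Y^{-1/2}$ at the free end plus a small multiple of the energy. Since $u$
solves a linear ODE along every geodesic, the minimizer is a geodesic that
avoids the zeros of $u$. Its first and second variations show that the free
end is almost a maximum point of $Y$ (Lemma~\ref{lem:max}). The choice $Y=u$
gives the sign of $S$. The choice $Y=|\nabla\log u|^2-\kappa u$ gives both
Catino's theorem and the sharp gradient bound. Neither the structure of the
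nodal set nor the cut locus plays any role. Apart from \eqref{eq:EL}, we use
only textbook facts: the Hopf--Rinow and Sturm theorems, the variation
formulas for the energy, and Bochner's formula.

Several ingredients come from earlier work. Lemma~\ref{lem:max} is a
scale-invariant relative of the Omori--Yau principle \cite{Omori,Yau}, a
weighted form of which was applied to \eqref{eq:EL} in \cite{CMM23} for
bounded $S$. The penalization follows Ekeland \cite{Ekeland}; see \cite{FX}
for the link between the two principles. The ODE along geodesics is classical
for static potentials and appears in \cite[Lemma~2.1]{CMM26b}. Deducing
convexity of a domain from such an ODE is also a known idea, compare
\cite{BCGS}. Our second variation estimate is an index-form version of the
weighted comparison in \cite{WW}, and similar computations, going back to
\cite{FC}, occur in \cite{CMM26a,Zhang}. The Bochner identity
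\eqref{eq:bochner} is from \cite{Catino}. The function
$|\nabla\log u|^2-\kappa u$ (for one fixed $\kappa$), the idea of working near
the supremum of $|\nabla u|^2/u^3$, and the quadratic polynomial in
\eqref{eq:quadratic} are found in \cite[Proposition~4.2]{CMM26b}. The final
integration by parts is that of \cite{CMM23,CMM26a,CMM26b}.

The remaining theorems of \cite{CMM26b}, namely Theorems~1.2, 1.4 and~1.5,
are constructions. They show that Theorem~\ref{thm:three} fails for $n\geq4$,
and that $P_n$ cannot be increased if $n=6$ or $n\geq10$. They are independent
of the rigidity proof, but we include a short verification of the same
metrics.

\begin{theorem}\label{thm:examples}
There are complete critical metrics of $\cS^2$, neither scalar-flat nor
Einstein, as follows.
\begin{enumerate}[label=\textup{(\roman*)}]
\item On $\R\times N$, with $N$ a closed hyperbolic three-manifold, there is
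one for which $S$ is negative, bounded, nonconstant, and in no $L^p$,
$0<p<\infty$.
\item On $\R^2\times\T^{n-2}$, $n\geq5$, there is one for which $-1\leq S<0$,
$S\to0$ at infinity, and $S\in L^p$ exactly when $p>\frac{7n-10}{2(n-4)}$.
\item If $(N^5,\bar h)$ is closed and $\Ric_{\bar h}=-\bar h/10$, then
$\cosh(t/\sqrt{10})(dt^2+\bar h)$ is one on $\R\times N$. It has
$S=-\operatorname{sech}(t/\sqrt{10})$, which lies in $L^p$ exactly when $p>3$.
\end{enumerate}
\end{theorem}

Section~\ref{sec:max} contains the maximum principle.
Sections~\ref{sec:estimates} and~\ref{sec:rigidity} apply it and prove
Theorems~\ref{thm:three} and~\ref{thm:high}. Section~\ref{sec:examples} is
devoted to the examples.

\section{All dimensions: a maximum principle}\label{sec:max}

In Sections~\ref{sec:max}--\ref{sec:rigidity}, $(M^n,g)$ is complete and
critical. Fix $\eps\in\{1,-1\}$ and put $u=\eps S$. Then \eqref{eq:EL} becomes
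\begin{equation}\label{eq:u}
 \Hess(u)=u\,(\Ric-\eps bu\,g),\qquad \Delta u=\eps au^2 .
\end{equation}
On $\Omega=\{u>0\}$ we set $v=\log u$ and
$L=\Delta+\langle\nabla v,\nabla\,\cdot\,\rangle$. There we have
\begin{gather}
 \Ric=\Hess(v)+dv\otimes dv+\eps bu\,g,\label{eq:ric}\\
 \Delta v=\eps au-|\nabla v|^2,\qquad Lu=\eps au^2+u|\nabla v|^2.\label{eq:Lu}
\end{gather}
The next lemma is all that we need to know about the zeros of $u$.

\begin{lemma}\label{lem:ode}
Let $D=\{u\geq0\}$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If a geodesic lies in $D$ and $u$ vanishes at an interior point of it,
then $u$ vanishes along the whole geodesic.
\item For each compact $K\subset M$ there is $r>0$ such that every geodesic
segment of length less than $r$, starting in $K$ and with both ends in $D$,
lies in $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Along a unit-speed geodesic $\gamma$, the function $y=u\circ\gamma$ satisfies
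\[
 y''=qy,\qquad q=\Ric(\gamma',\gamma')-\eps b\,u\circ\gamma,
\]
by \eqref{eq:u}. In (i) the zero is a minimum, so $y=y'=0$ there and
$y\equiv0$. For (ii), choose $C>0$ such that $|q|\leq C$ within distance $1$
of $K$, and let $r=\min\{1,\pi/\sqrt C\}$. If $y$ were negative somewhere, it
would be a nontrivial solution with two zeros less than $\pi/\sqrt C$ apart.
This contradicts Sturm's comparison theorem.
\end{proof}

\begin{lemma}\label{lem:max}
Let $Y\in C^\infty(M)$ satisfy $\varnothing\neq\{Y>0\}\subset\Omega$, and let
$0<\delta\leq1$. Then there are a point $x$ with $Y(x)>0$ and a possibly
constant geodesic $\gamma:[0,Y(x)^{-1/2}]\to\Omega$ such that
\[
 \gamma(0)=x,\qquad |\gamma'|\leq1,\qquad Y\circ\gamma\leq Y(x),
\]
and such that, for every $\lambda\geq Y(x)$,
\begin{equation}\label{eq:max}
 |\nabla Y|(x)\leq2\delta\lambda^{3/2},\qquad
 LY(x)\leq(2n+8)\,\delta\lambda
 \Bigl(\lambda+\max_{[0,\lambda^{-1/2}]}u\circ\gamma\Bigr).
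\end{equation}
\end{lemma}

\begin{proof}
\textit{Step 1.} Let $\Psi=Y^{-1/2}$ where $Y>0$, and $\Psi=\infty$ elsewhere.
This is a continuous map $M\to(0,\infty]$. Fix $o$ with $Y(o)>0$, put
$T=2\Psi(o)/\delta$, and minimize
\[
 J(\sigma)=\Psi(\sigma(0))+\frac\delta2\int_0^T|\sigma'|^2\,dt
\]
among $H^1$ curves $\sigma:[0,T]\to D$ with $\sigma(T)=o$. The constant curve
has $J=\Psi(o)$. A minimizing sequence has bounded energy, so it is
equicontinuous and stays in a closed ball, which is compact by completeness.
Since $D$ is closed and the energy is lower semicontinuous, the
Arzel\`a--Ascoli theorem yields a minimizer $\gamma$. Put $x=\gamma(0)$. Then
$\Psi(x)\leq J(\gamma)\leq\Psi(o)\leq T$. In particular $Y(x)>0$, and
$x\in\Omega$.

If $t_2-t_1>0$ is small, the unique shortest geodesic from $\gamma(t_1)$ to
$\gamma(t_2)$ lies in $D$, by Lemma~\ref{lem:ode}(ii). Parametrized on
$[t_1,t_2]$, it has less energy than any other curve with these ends, so it
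coincides with $\gamma|_{[t_1,t_2]}$. Thus $\gamma$ is a geodesic of $M$. Its
ends are in $\Omega$, so it lies in $\Omega$ by Lemma~\ref{lem:ode}(i). From
$\frac\delta2T|\gamma'|^2\leq\Psi(o)$ we get $|\gamma'|\leq1$. Comparing
$\gamma$ with the curve $t\mapsto\gamma(\max\{t,t_0\})$ gives
$\Psi(\gamma(t_0))\geq\Psi(x)$ for every $t_0$. That is,
$Y\circ\gamma\leq Y(x)$.

\smallskip
\textit{Step 2.} Let $\tau=\lambda^{-1/2}\leq T$ and
$\phi(t)=\max\{1-t/\tau,0\}$, and let $E_1,\dots,E_n$ be a parallel
orthonormal frame along $\gamma$. For small $|s|$ the curves
$t\mapsto\exp_{\gamma(t)}(s\phi(t)E_i(t))$ lie in $\Omega$ and end at $o$, so
they are admissible. The first variations of $J$ and the sum of the second
variations give
\begin{equation}\label{eq:variations}
 \nabla\Psi(x)=\delta\gamma'(0),\qquad
 0\leq\Delta\Psi(x)+\delta\int_0^\tau
 \bigl(n\phi'^2-\phi^2\Ric(\gamma',\gamma')\bigr)dt .
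\end{equation}
Write $u,v$ also for their restrictions to $\gamma$. By \eqref{eq:ric} we have
$\Ric(\gamma',\gamma')\geq v''+v'^2-bu$, and an integration by parts shows
\[
 -\int_0^\tau\phi^2(v''+v'^2)\,dt
 =v'(0)+\int_0^\tau(2\phi\phi'v'-\phi^2v'^2)\,dt
 \leq v'(0)+\int_0^\tau\phi'^2\,dt .
\]
Since $\delta v'(0)=\langle\nabla v,\nabla\Psi\rangle(x)$, we obtain from
\eqref{eq:variations}
\[
 |\nabla\Psi|(x)\leq\delta,\qquad
 -L\Psi(x)\leq\delta\Bigl(\frac{n+1}\tau+b\tau\max_{[0,\tau]}u\Bigr).
\]
Near $x$ we have $Y=\Psi^{-2}$, so $\nabla Y=-2Y^{3/2}\nabla\Psi$ and
$LY=6Y^2|\nabla\Psi|^2-2Y^{3/2}L\Psi$. Using $Y(x)\leq\lambda=\tau^{-2}$,
$\delta\leq1$ and $b\leq1$, we arrive at \eqref{eq:max}.
\end{proof}

\section{The scalar curvature: sign and gradient}\label{sec:estimates}

\subsection{The sign}

\begin{proposition}\label{prop:sign}
If $\Omega\neq\varnothing$, then
\begin{equation}\label{eq:inf}
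 \eps a\leq0\qquad\text{and}\qquad\inf_\Omega\frac{|\nabla u|^2}{u^3}=0 .
\end{equation}
Consequently, if $n\neq4$, then either $S\equiv0$ or $(n-4)S<0$ everywhere.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:max} with $Y=u$ and $\lambda=u(x)$. Since
$u\circ\gamma\leq u(x)$, \eqref{eq:Lu} and \eqref{eq:max} give, at $x$,
\[
 \eps au^2\leq Lu\leq(4n+16)\,\delta u^2,\qquad
 |\nabla u|^2\leq4\delta^2u^3 .
\]
As $\delta$ is arbitrary, \eqref{eq:inf} follows. Now let $n\neq4$. When
$\eps$ is the sign of $a$, the set $\Omega$ must be empty, so
$(n-4)S\leq0$. For the opposite choice of $\eps$ we therefore have $D=M$. If
$S$ vanishes at a point, Lemma~\ref{lem:ode}(i) shows that it vanishes on all
geodesics through that point, and these cover $M$.
\end{proof}

\subsection{The gradient estimate}
Set
\[
 \mu_1=\frac1{2(n-1)},\qquad \mu_2=\frac{(n-4)^2}{6(n-1)(n+2)},\qquad
 \Lambda_n=\max\{\mu_1,\mu_2\}.
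\]

\begin{proposition}\label{prop:gradient}
If $S>0$ on $M$, then $S$ is constant. If $S<0$ on $M$, then
$|\nabla S|^2\leq\Lambda_n|S|^3$.
\end{proposition}

\begin{proof}
Choose $\eps$ so that $u>0$ on $M$. Put $G=|\nabla v|^2$ and
\[
 \Lambda=\sup_M\frac Gu=\sup_M\frac{|\nabla u|^2}{u^3}\in[0,\infty].
\]
We may assume $\Lambda>0$, and must show that $\eps=-1$ and
$\Lambda\leq\Lambda_n$. By \eqref{eq:Lu} and \eqref{eq:ric},
\[
 \langle\nabla v,\nabla\Delta v\rangle=\eps auG-\langle\nabla v,\nabla G\rangle,
 \qquad
 \Ric(\nabla v,\nabla v)=\tfrac12\langle\nabla v,\nabla G\rangle+G^2+\eps buG .
\]
Since $a+b=1/4$, Bochner's formula reads
\begin{equation}\label{eq:bochner}
 LG=2|\Hess(v)|^2+2G^2+\tfrac\eps2\,uG .
\end{equation}
For $0<\kappa<\Lambda$, the function $Y=G-\kappa u$ is positive somewhere, and
\begin{equation}\label{eq:LY}
 LY=2|\Hess(v)|^2+2G^2+\bigl(\tfrac\eps2-\kappa\bigr)uG-\eps a\kappa u^2 .
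\end{equation}

\smallskip
\textit{Step 1.} Apply Lemma~\ref{lem:max} to $Y$, with $\lambda=G(x)$. To
bound $u$ along $\gamma$, consider $Z=Y(x)+\kappa\,u\circ\gamma$. We have
$Z(0)=\lambda$, and $G\circ\gamma\leq Z$ because $Y\circ\gamma\leq Y(x)$.
Hence $|Z'|\leq\kappa u\sqrt G\leq Z^{3/2}$, that is,
$|(Z^{-1/2})'|\leq1/2$. It follows that $\kappa u\leq Z\leq4\lambda$ on
$[0,\lambda^{-1/2}]$. So \eqref{eq:max} gives, at $x$,
\begin{equation}\label{eq:point}
 \kappa<\frac Gu\leq\Lambda,\qquad |\nabla Y|\leq2\delta G^{3/2},\qquad
 LY\leq(2n+8)\Bigl(1+\frac4\kappa\Bigr)\delta\,G^2 .
\end{equation}

\smallskip
\textit{Step 2.} Take sequences $\kappa\uparrow\Lambda$ and $\delta\to0$, and
evaluate everything at the corresponding points $x$. By \eqref{eq:point},
\[
 G/u\to\Lambda,\qquad \limsup LY/G^2\leq0 .
\]
On the other hand, \eqref{eq:LY} and $\kappa u<G$ give
$LY/G^2\geq1-(\frac12+|a|)/\kappa$. Therefore $\Lambda<\infty$.

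Let $e=\nabla v/\sqrt G$ and $v_{11}=\Hess(v)(e,e)$. Then
$\langle\nabla Y,e\rangle=\sqrt G\,(2v_{11}-\kappa u)$, so
$|2v_{11}-\kappa u|\leq2\delta G$. Together with \eqref{eq:Lu}, this shows
\[
 v_{11}/u\to\Lambda/2,\qquad \Delta v/u\to\eps a-\Lambda .
\]
Insert the Cauchy--Schwarz inequality
$|\Hess(v)|^2\geq v_{11}^2+(\Delta v-v_{11})^2/(n-1)$ in \eqref{eq:LY}, divide
by $u^2$, and pass to the limit. The result is
\begin{equation}\label{eq:quadratic}
\begin{split}
 0&\geq\frac{\Lambda^2}2+\frac2{n-1}\Bigl(\eps a-\frac{3\Lambda}2\Bigr)^2
   +2\Lambda^2+\Bigl(\frac\eps2-\Lambda\Bigr)\Lambda-\eps a\Lambda\\
  &=\frac{3(n+2)}{2(n-1)}\Lambda^2+\eps\,\frac{n^2-5n+22}{4(n-1)^2}\Lambda
   +\frac{(n-4)^2}{8(n-1)^3}\\
  &=\frac{3(n+2)}{2(n-1)}(\Lambda+\eps\mu_1)(\Lambda+\eps\mu_2).
\end{split}
\end{equation}
Since $\Lambda>0$, this forces $\eps=-1$ and $\Lambda\leq\Lambda_n$.
\end{proof}

\begin{remark}
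The first assertion is \cite[Theorem~1.1]{Catino}. For $n\geq5$, the second is
proved in \cite{CMM26b} under an $L^p$ assumption. Without that assumption, it
is contained in the arguments of \cite{CMM26a} for $n\geq10$ and of
\cite{Zhang} for $5\leq n\leq9$. Each of those arguments first has to
establish the completeness of a conformal metric.
\end{remark}

\section{Rigidity}\label{sec:rigidity}

\subsection{Dimension three}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
If $S\not\equiv0$, then $S>0$ by Proposition~\ref{prop:sign}, so $S$ is
constant by Proposition~\ref{prop:gradient}. This contradicts
$\Delta S=-S^2/8$.
\end{proof}

\subsection{Higher dimensions}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
The sign alternative is Proposition~\ref{prop:sign}. Suppose that $u=-S>0$
lies in $L^p$, with $0<p\leq P_n$. Since $\mu_2-\mu_1=\frac{n-10}{6(n+2)}$,
$2+a/\mu_1=\frac n2$ and $2+a/\mu_2=\frac{7n-10}{2(n-4)}$, we have
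$P_n=2+a/\Lambda_n$. By Proposition~\ref{prop:gradient}, the function
\[
 F=a-(p-2)\frac{|\nabla u|^2}{u^3}
\]
is therefore nonnegative. By \eqref{eq:inf} it is positive somewhere.
Moreover, $\Delta u=-au^2$ gives
\[
 Fu^p=-\operatorname{div}(u^{p-2}\nabla u).
\]
Proposition~\ref{prop:gradient} also says that $u^{-1/2}$ is Lipschitz. So,
on the balls $B_{2R}$ about a fixed point, with $R\geq1$,
\[
 |\nabla u|\leq\sqrt{\Lambda_n}\,u^{-1/2}u^2\leq CRu^2,
\]
where $C$ does not depend on $R$. Let $\eta\geq0$ be a Lipschitz function
equal to $1$ on $B_R$ and to $0$ outside $B_{2R}$, with
$|\nabla\eta|\leq1/R$. Then
\[
 \int_{B_R}Fu^p\,dV\leq\int_M\eta Fu^p\,dV
 =\int_Mu^{p-2}\langle\nabla u,\nabla\eta\rangle\,dV
 \leq C\int_{M\setminus B_R}u^p\,dV .
\]
The right-hand side tends to zero as $R\to\infty$. Hence $F\equiv0$, a
contradiction.
\end{proof}

\section{The complete examples}\label{sec:examples}

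All three metrics of Theorem~\ref{thm:examples} are multiply warped products
\[
 g=A(t)^2dt^2+\sum_{i=1}^mf_i(t)^2g_i,\qquad \Ric_{g_i}=\rho_ig_i,
\]
with fibres of dimensions $d_i$ adding up to $n-1$. Given a positive function
$u(t)$, set
\[
 f_0=u,\quad d_0=1,\qquad \Theta=\prod_{i\geq0}f_i^{d_i},\qquad
 q_i=\frac{\partial_t\log f_i}{A},\qquad Q=\sum_{i\geq0}d_iq_i .
\]
On functions of $t$, the operator
$L=\Delta+\langle\nabla\log u,\nabla\,\cdot\,\rangle$ equals
$(A\Theta)^{-1}\partial_t(\Theta A^{-1}\partial_t\,\cdot\,)$.

\begin{lemma}\label{lem:warped}
The metric $g$ is critical, with $S=-u$, provided that
\begin{gather}
 L\log u=-au,\qquad L\log f_i=bu+\rho_if_i^{-2}\quad(i\geq1),\label{eq:second}\\
 Q^2-\sum_{i\geq0}d_iq_i^2=\frac u2+\sum_{i\geq1}d_i\rho_if_i^{-2}.\label{eq:first}
\end{gather}
\end{lemma}

\begin{proof}
With primes denoting arclength derivatives, $L\log f_i=q_i'+Qq_i$. By the
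warped product formulas, $\Ric-\Hess(u)/u$ is diagonal. Its eigenvalue on the
$i$-th fibre is $\rho_if_i^{-2}-L\log f_i=-bu$. Its eigenvalue in the
$t$-direction is
\[
 -\sum_{i\geq0}d_i(q_i'+q_i^2)
 =Q^2-\sum_{i\geq0}d_iq_i^2-\sum_{i\geq0}d_iL\log f_i
 =\Bigl(\frac12+a-(n-1)b\Bigr)u=-bu .
\]
Also $\Delta u/u=L\log u=-au$. Taking the trace gives $S=-(a+nb)u=-u$, and
\eqref{eq:EL} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
In each case $S$ will be nonconstant, so $g$ is neither scalar-flat nor
Einstein.

\smallskip
(i) Let $\Ric_{\bar h}=-2\bar h$ on $N$, and solve
\[
 \ddot\beta=\frac\beta{12}-\frac{81}{2\beta^5},\qquad\beta(0)=3,\quad\dot\beta(0)=0 .
\]
For $\beta\geq3$ the right-hand side lies between $1/12$ and $\beta/12$. So
$\beta$ exists on $\R$ and $\beta\geq3+t^2/24$. It satisfies
$\dot\beta^2=\beta^2/12+81/(4\beta^4)-1$. Put $v=9\int_0^t\beta^{-3}$, $u=e^v$
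and $g=u^{-1}(dt^2+\beta^2\bar h)$. Then
$L=u\beta^{-3}\partial_t(\beta^3\partial_t\,\cdot\,)$, so $Lv=0$, and
\begin{align*}
 L\log f_1&=u\Bigl(\frac{\ddot\beta}\beta+\frac{2\dot\beta^2}{\beta^2}\Bigr)
   =\frac u4-\frac{2u}{\beta^2},\\
 Q^2-q_0^2-3q_1^2&=6u\Bigl(\frac{\dot\beta^2}{\beta^2}-\frac{\dot v^2}4\Bigr)
   =\frac u2-\frac{6u}{\beta^2}.
\end{align*}
These are \eqref{eq:second} and \eqref{eq:first} for $n=4$. As $v$ is bounded
and nonconstant, $g$ is complete and has infinite volume, and $S=-e^v$ has the
stated properties.

\smallskip
(ii) Let $k=\frac{2(n-4)}{3(n+2)}$, $c=\frac2{n+2}$ and
$\ell^2=\frac{32(n-1)}{3(n+2)}$, $\ell>0$. These constants satisfy
\[
 4k=a\ell^2,\quad 4c=b\ell^2,\quad (n-1)c=1+\tfrac32k,\quad
 3k+6c=2,\quad \ell^2=8+4k-8c .
\]
With polar coordinates on $\R^2$, a flat metric $g_0$ on $\T^{n-2}$, and
$y=1+r^2$, put
\[
 g=\ell^2y^{k-1}dr^2+\ell^2r^2y^{2c-1}d\theta^2+y^{2c}g_0,\qquad u=y^{-k}.
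\]
The metric is smooth across $r=0$. Indeed, it differs from
$\ell^2y^{k-1}(dr^2+r^2d\theta^2)+y^{2c}g_0$ by a smooth function of $r^2$
times the square of the smooth form $r^2d\theta$. It is complete because
$\int_0^\infty y^{(k-1)/2}dr=\infty$ and the sets $\{r\leq R\}$ are compact.

Here $\Theta=\ell ry^{(k+1)/2}$ and
$L=u\ell^{-2}r^{-1}\partial_r(ry\,\partial_r\,\cdot\,)$. Thus
$L\log y=4u/\ell^2$ and $L\log(ry^{-1/2})=0$, which gives \eqref{eq:second}.
The quantities $\Theta q_0,\Theta q_1,\Theta q_2$ equal $-2kr^2$, $1+2cr^2$,
$2cr^2$, and $\Theta Q=1+(2+k)r^2$. Hence
\begin{align*}
 \Theta^2\Bigl(Q^2-\sum_{i\geq0}d_iq_i^2\Bigr)
 &=(4+2k-4c)r^2+\bigl((2+k)^2-4k^2-4(n-1)c^2\bigr)r^4\\
 &=\tfrac12\ell^2(r^2+r^4)=\tfrac12\Theta^2u,
\end{align*}
which is \eqref{eq:first}. So $g$ is critical with $S=-y^{-k}$ on $\{r>0\}$,
and everywhere by continuity. Finally,
$u^p\,dV=\ell^2ry^{k(2-p)}\,dr\,d\theta\,dV_{g_0}$ has finite integral exactly
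when $p>2+1/k=\frac{7n-10}{2(n-4)}$.

\smallskip
(iii) Let $\omega=\cosh(t/\sqrt{10})$, $g=\omega(dt^2+\bar h)$ and
$u=1/\omega$. Then $L=\omega^{-2}\partial_t(\omega\,\partial_t\,\cdot\,)$ and
$L\log\omega=u/10$. This gives \eqref{eq:second}, since $a=1/10$ and
$b=3/20$. Both sides of \eqref{eq:first} vanish, the left one because
$q_0=-2q_1$. The metric is complete since $\omega\geq1$, and
$u^p\,dV=\omega^{3-p}\,dt\,dV_{\bar h}$ has finite integral exactly when
$p>3$.
\end{proof}

\end{document}
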